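\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}{Example}[section]
\newtheorem*{Remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ld}{\operatorname{ld}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\V}{\mathcal V}
\newcommand{\tV}{\widetilde{\mathcal V}}
\newcommand{\tC}{\widetilde C}
\newcommand{\tp}{{\tilde p}}

\begin{document}
\title{Sharp bounds for automorphism groups of\\ fibrations of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
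\maketitle

By a theorem of Xiao \cite{X2}, a minimal surface $S$ of general type has at most $42^2K_S^2$ automorphisms. Far fewer of them should respect a fibration $f:S\to C$ that is not locally trivial. For fibers of genus 2, Chen \cite{C1} found the best bounds: $126K_S^2$, $144K_S^2$ and $120(K_S^2+8)$ according as $g(C)\ge2$, $g(C)=1$ or $g(C)=0$, together with an overall bound $288K_S^2$. Here we find the best bounds of this form for fibrations of all genera, with no assumption on the general fiber.

We work over $\mathbb C$. A fibration $f:S\to C$ of genus $g$ is a surjective morphism with connected fibers from a smooth projective surface to a smooth curve, whose general fiber has genus $g$. It is isotrivial if its smooth fibers are all isomorphic, and locally trivial if moreover no fiber is singular. We put $K_f=K_S-f^*K_C$, so that $K_f^2=K_S^2-8(g-1)(g(C)-1)$.

\begin{Definition}
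The group $\Aut(f)$ consists of the pairs $(\tilde\sigma,\sigma)\in\Aut(S)\times\Aut(C)$ with $f\tilde\sigma=\sigma f$. The pairs with $\sigma=\mathrm{id}$ form the subgroup $\Aut(S/C)$. We say that $f$ is of \emph{Hurwitz type} if $|\Aut(S/C)|=84(g-1)$.
\end{Definition}

\begin{Theorem}\label{A}
Let $S$ be a surface of general type, and let $f:S\to C$ be a relatively minimal fibration of genus $g\ge2$ which is not locally trivial. Then
\[
|\Aut(f)|\le
\begin{cases}
220.5\,K_S^2&\text{if }g(C)\ge2,\\
252\,K_S^2&\text{if }g(C)=1,\\
210\,(K_S^2+8g-8)&\text{if }g(C)=0,\\
504\,K_S^2&\text{if }g(C)=0\text{ and }K_S^2\ge2g-2.
\end{cases}
\]
Each of these bounds is attained for infinitely many $g$. If $f$ is not of Hurwitz type, the four constants can be lowered to $126$, $144$, $120$ and $288$.
\end{Theorem}

Thus Chen's constants hold in every genus, apart from one class of fibrations. In that class the general fiber is a Hurwitz curve whose automorphism group has non-trivial center. The extremal examples are isotrivial, and the constants drop sharply when the moduli vary.

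\begin{Theorem}\label{B}
In the situation of Theorem \ref{A}, suppose that $f$ is not isotrivial. Then
\[
|\Aut(f)|\le
\begin{cases}
\frac{1512}{47}K_S^2&\text{if }g(C)\ge2,\\[2pt]
\frac{216}{5}K_f^2&\text{if }g(C)\le1.
\end{cases}
\]
For $g(C)=1$ the bound is attained with $K_S^2$ arbitrarily large.
\end{Theorem}

The main step is an inequality in which $S$ need not be of general type.

\begin{Theorem}\label{C}
Let $f:S\to C$ be a relatively minimal fibration of genus $g\ge2$ with $s$ singular fibers. Then
\[
s\,|\Aut(S/C)|\le42K_f^2,
\]
and $42$ can be replaced by $24$ if $f$ is not of Hurwitz type. Both constants are optimal.
\end{Theorem}

For arbitrary fibrations, the earlier bounds known to us are Xiao's: $882K_S^2$ when $g(C)\ge2$, and $168(2g+1)(K_S^2+8g-8)$ otherwise (see \cite[Proposition 0.1]{C2}), besides $42^2K_S^2$ for minimal $S$. The first is attained by products of Hurwitz curves, which settles the locally trivial case. The genus 2 results were extended to hyperelliptic fibrations by Arakawa \cite{Ar} and Chen \cite{C2}, and to certain cyclic covers of ruled and elliptic surfaces by Akaike \cite{Ak1,Ak2}. Within those special classes their constants can be smaller than ours.

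We follow \cite{C1} in comparing $|\Aut(S/C)|$ with the contribution of a singular fiber to $K_f^2$, and then counting orbits on the base. The papers on special classes compute this contribution from singularity indices of a branch curve, which are not available in general. We use instead the stable reduction of the quotient of the fibers, and the bundle of invariant quadratic differentials.

The last bound of Theorem \ref{A} needs some hypothesis beyond $K_S^2>0$: there are relatively minimal fibrations over $\PP^1$ with $K_S^2=8$ and arbitrarily many automorphisms (Example \ref{E3}). We have not been able to decide whether it holds for \emph{minimal} surfaces with $K_S^2<2g-2$. We also do not claim that Theorem \ref{B} is sharp when $g(C)\ne1$.

Sections 1 and 2 contain the tools and the local estimates. Theorem \ref{C} and the first three bounds of Theorem \ref{A} are proved in Section 3. Section 4 gives the bounds of Theorem \ref{B} and deduces the fourth bound of Theorem \ref{A}. All the assertions of sharpness are verified in Section 5.

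\section{Preliminaries}

Throughout, $f:S\to C$ is relatively minimal of genus $g\ge2$, so that $K_f$ is nef by Arakelov's theorem. We write $F$ for a general fiber, $F_p$ for the fiber over $p$, and $s$ for the number of singular fibers. Put
\[
w=2g-2,\qquad K=\Aut(S/C),\qquad
M=\begin{cases}42&\text{if $f$ is of Hurwitz type,}\\24&\text{otherwise.}\end{cases}
\]

The finite group $K$ acts faithfully on $F$. Let $(h;m_1,\dots,m_n)$ be its signature: $h$ is the genus of $F/K$, and the periods $m_i$ are the branching orders. Set
\[
v=\frac w{|K|}=2h-2+\sum\Bigl(1-\frac1{m_i}\Bigr),\qquad r=3h-3+n.
\]
If $r=0$, then $f$ is isotrivial. The following elementary facts hold for any finite group acting faithfully on a curve of genus at least 2.
\begin{itemize}
\item[(S1)] $v\ge1/24$, except that $v=1/42$ for $(0;2,3,7)$. Also $v\ge1/6-1/m_i$ for each $i$.
\item[(S2)] If $r\ge1$ then $v\ge1/4$, except that $v=1/6$ for $(0;2,2,2,3)$.
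\item[(S3)] If $r\ge2$ then $v\ge2/3$, except that $v=1/2$ for $(0;2,2,2,2,2)$.
\end{itemize}
In particular $|K|\le Mw$. We shall also use the classical bounds $4g+2$ and $4g+4$ for cyclic and abelian groups of automorphisms in genus $g\ge2$.

By stable reduction for admissible covers \cite[Ch.~XVI]{ACG}, there is a Galois cover $\tau:\tC\to C$, with group $A$ of order $d$, over which the covers $F\to F/K$ extend to
\[
W\longrightarrow Y=W/K\longrightarrow\tC .
\]
Here $Y\to\tC$ is a family of stable $n$-pointed curves of genus $h$, whose sections $\sigma_i$ are the branch points, and $W\to\tC$ is a family of nodal curves. The nodes of $W$ are the points above the nodes of $Y$. At such a point the cover has the form $(x_1,y_1)\mapsto(x_1^e,y_1^e)$. Therefore $\omega_{W/\tC}$ is the pull-back of $\omega_{Y/\tC}+\sum(1-1/m_i)\sigma_i$, and it has non-negative degree on every vertical curve. The stable model $Y$ is unique, and $W$ is its normalization in the function field of $S\times_C\tC$. Hence $A$ acts on both, commuting with $K$.

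For $p\in C$ we fix $\tp\in\tau^{-1}(p)$ and local analytic coordinates $t$ at $p$ and $u$ at $\tp$ with $t=u^{N_0}$. Fractional powers of $t$ stand for powers of $u$. The stabilizer of $\tp$ in $A$ has a generator $\gamma$ with $\gamma^*u=\exp(2\pi i/N_0)u$. A singular fiber $F_p$ is called \emph{periodic} if $W_\tp$, or equivalently $Y_\tp$, is smooth. In this case $\gamma$ acts non-trivially on $W_\tp$, since otherwise $W/A$ would be a smooth model of $f$ near $p$. All singular fibers of an isotrivial fibration are periodic.

Choose a smooth surface $Z$ with a birational morphism $\alpha:Z\to W$, an isomorphism on general fibers, such that the natural map $\beta:Z\to S$ of degree $d$ is a morphism. Let $Z_p$ be the pull-back of the divisor $p$ to $Z$. The bundles
\[
L=\beta^*K_f,\qquad L_0=\alpha^*\omega_{W/\tC}
\]
are canonically identified on the generic fiber. This defines a vertical divisor $E$ with $L=L_0+E$.

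We call a curve $T\subset Z$ over $\tp$ \emph{essential} if $\beta(T)$ is a curve. For such $T$, let $\nu(T)$ be the multiplicity of $\beta(T)$ in $F_p$, and let $\val_T=\ord_T/\ord_T(t)$. Let $\ld(T)$ be the log discrepancy of $T$ with respect to $(W,W_\tp)$, divided by $\ord_T(t)$. This pair is toroidal near $W_\tp$. So $\ld(T)\ge0$, and equality is possible only if $\alpha(T)$ is a component or a node of $W_\tp$.

\begin{Lemma}\label{val}
For every essential curve $T$,
\[
\val_T(E)=1-\frac1{\nu(T)}+\ld(T).
\]
If $\nu(T)=1$, then $\gamma$ fixes $\alpha(T)$ pointwise, and $\val_T$ takes integer values on $\gamma$-invariant functions.
\end{Lemma}

\begin{proof}
To a relative differential $\eta$ associate the 2-form $\eta\wedge dt/t$. The quantity $(\ord(\eta\wedge dt/t)+1)/\ord(t)$ is the same along $T$ as along $\beta(T)$, by the ramification formula. It equals $\ld(T)$ if $\eta$ generates $\omega_{W/\tC}$, and $(1-\nu)/\nu$ if $\eta$ generates $\mathcal O(K_f)$. This proves the formula.

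The ramification index of $\beta$ along $T$ is $\ord_T(t)/\nu\ge N_0/\nu$. It is also the order of the inertia group of $\ord_T$, which is a subgroup of $\langle\gamma\rangle$. If $\nu=1$, the inertia group is thus all of $\langle\gamma\rangle$, and both assertions follow.
\end{proof}

Let $\V=(f_*\mathcal O(2K_f))^K$, and let $\tV$ be the $K$-invariant part of the direct image of $\omega_{W/\tC}^{2}$ on $\tC$. Both are vector bundles of rank $r$. The bundle $\tV$ is the direct image of $\omega_{Y/\tC}^2(\sum\sigma_i)$, and its formation commutes with base change.

\begin{Lemma}\label{sec}
Let $q$ be a section of $\tV$ near $\tp$ such that $t^{-a}q$ is $\gamma$-invariant, where $0\le a\le1$. If $a=1$, assume that $q$ vanishes on $\alpha(T)$ for every essential $T$ with $\nu(T)=1$ and $\ld(T)=0$. Then $t^{-a}q$ is a section of $\V$ near $p$.
\end{Lemma}

\begin{proof}
By Lemma \ref{val}, the order along $\beta(T)$ of $t^{-a}q$, as a meromorphic section of $2K_f$, is the integer
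\[
\nu(2-a)-2+\nu\bigl(\val_T(q)+2\ld(T)\bigr).
\]
The hypotheses make it greater than $-1$.
\end{proof}

A basis of $\gamma$-eigenvectors of the fiber of $\tV$ at $\tp$ lifts, by averaging, to a local frame of eigenvectors $q_1,\dots,q_r$. Lemma \ref{sec} with $0\le a<1$ shows that $\tV\subset\tau^*\V$. Let $\ell_p$ be the length of the quotient at $\tp$, divided by $N_0$. Then
\begin{equation}\label{degV}
\deg\V=\frac1d\deg\tV+\sum_p\ell_p ,
\end{equation}
and $\ell_p\ge\sum a_i$ whenever all the $t^{-a_i}q_i$ are sections of $\V$.

At a node of $Y_\tp$ the surface $Y$ has an equation $xy=t^\varepsilon$ with $\varepsilon\in\mathbb Q_{>0}$. Let $\delta_p$ be the sum of the numbers $\varepsilon$ over the nodes of $Y_\tp$. Then $\delta=d\sum\delta_p$ is the degree of the boundary class on $Y\to\tC$. Let $\lambda$ be the degree of the Hodge bundle of this family, and $\psi_i=-\sigma_i^2$. We have $\omega_{Y/\tC}^2=12\lambda-\delta$, so a direct expansion and Riemann--Roch give
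\begin{equation}\label{GRR}
\frac{L_0^2}{|K|}=12\lambda-\delta+\sum\Bigl(1-\frac1{m_i^2}\Bigr)\psi_i,
\qquad
\deg\tV=13\lambda-\delta+\sum\psi_i .
\end{equation}
We need the following standard relations \cite[Ch.~XIII, XIV, XVII]{ACG}. For $h\ge1$ write $\delta=\delta'+\delta''$, where $\delta''$ counts the nodes that cut off a subcurve of arithmetic genus 0.
\begin{itemize}
\item If $h=0$, then $\lambda=0$ and $\sum\psi_i=\sum_{2\le k\le n/2}\frac{k(n-k)}{n-1}\delta^{(k)}$, where $\delta^{(k)}$ counts the nodes that separate $k$ marked points from the others. For $n=4$, each $\psi_i$ equals $\delta/3$.
\item If $h=1$, then $\delta'=12\lambda$ and $\sum\psi_i\ge n\lambda+2\delta''$. For $n=1$, we have $\psi_1=\lambda$.
\item If $h\ge2$, then $\sum\psi_i\ge2\delta''$, and $\delta'\le(8+4/h)\lambda\le10\lambda$ by the inequality of Cornalba--Harris and Xiao.
\end{itemize}
Consequently
\begin{equation}\label{bdry}
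\deg\tV\ge
\begin{cases}
\frac{n-3}{n-1}\,\delta&\text{if }h=0,\\[2pt]
\frac{n+1}{12}\,\delta'+\delta''&\text{if }h=1,\\[2pt]
\frac3{10}\,\delta&\text{if }h\ge2.
\end{cases}
\end{equation}

When $r=1$, let $j:C\to\PP^1$ be the $j$-invariant of the curve $F/K$ if $h=1$, and of the four branch points if $h=0$. Its pole order at $p$ is $\delta_p$ in the first case and $2\delta_p$ in the second. Hence \eqref{GRR} becomes
\begin{equation}\label{jmap}
\frac{L_0^2}d=\kappa\,|K|\deg j,\qquad
\kappa=\begin{cases}
\frac1{12}\bigl(1-m_1^{-2}\bigr)&\text{if }h=1,\\[2pt]
\frac16\bigl(1-\sum m_i^{-2}\bigr)&\text{if }h=0.
\end{cases}
\end{equation}
We always have $\kappa\ge5/216$, and $\kappa>1/24$ unless the signature is $(0;2,2,2,m)$.

Finally we apply Xiao's method for slope inequalities \cite{X1} to $\V$.

\begin{Lemma}\label{slope}
If $r\ge2$, then $K_f^2\ge\dfrac{r-1}{2r}\,|K|\deg\V$.
\end{Lemma}

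\begin{proof}
The bundle $\V$ is a direct summand of $f_*\mathcal O(2K_f)$, so it is nef \cite{V}. Let $\V_1\subset\dots\subset\V_k=\V$ be its Harder--Narasimhan filtration. Denote the rank of $\V_i$ by $r_i$, and the slopes of the successive quotients by $\mu_1>\dots>\mu_k\ge0$. Let $R_i$ be the fixed divisor of $f^*\V_i\to\mathcal O(2K_f)$. By \cite[Lemma 3]{X1}, the $\mathbb Q$-divisor $D_i=2K_f-R_i-\mu_iF$ is nef. Put $D_{k+1}=2K_f$, $\mu_{k+1}=0$ and $d_i=D_iF$. Since the $R_i$ decrease,
\[
D_{i'}^2-D_i^2\ge(d_i+d_{i'})(\mu_i-\mu_{i'})\qquad(i\le i').
\]
The map $F\to\PP^{r_i-1}$ given by $\V_i$ factors through $F/K$. Therefore $d_i\ge|K|(r_i-1)$ for $i\le k$, and $d_{k+1}\ge d_k$. Summing along the sequences $1,2,\dots,k+1$ and $1,k,k+1$ gives
\[
\frac{4K_f^2}{|K|}\ge2\deg\V-(\mu_1+\mu_k),\qquad
\frac{4K_f^2}{|K|}\ge(r-1)(\mu_1+\mu_k).
\]
Now eliminate $\mu_1+\mu_k$.
\end{proof}

\section{Local cases}

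Let $F_p$ be a periodic singular fiber. Let $N\ge2$ be the order of $\gamma$ on $W_\tp$, and $\varphi$ the number of its fixed points there. Let $\theta$ be the largest number in $[1/N,1/2]$ with $\varphi(N\theta-1)\le w$, and put
\begin{equation}\label{cp}
c_p=2\theta w-\frac{\varphi(N\theta-1)^2}{N}\ \ge\ w\Bigl(\theta+\frac1N\Bigr).
\end{equation}
If $N=2$ or $\varphi=0$, then $c_p=w$. The number $c_p$ will serve as a substitute for Tan's local Chern number $c_1^2(F_p)$ \cite{T}. We write $E_p$ for the part of $E$ over $p$.

\begin{Lemma}\label{main}
We have $L_0E_p\ge0$ for every non-periodic singular fiber, and
\[
K_f^2\ \ge\ \frac{L_0^2}d+\sum_{F_p\ \mathrm{periodic}}c_p+\frac1d\sum_{F_p\ \text{\rm non-periodic}}L_0E_p ,
\]
where the sums run over singular fibers.
\end{Lemma}

\begin{proof}
Let $F_p$ be periodic. At a fixed point $x\in W_\tp$ of $\gamma$, choose coordinates $(z,u)$ on $W$ such that $\gamma$ multiplies $z$ by a primitive $N$-th root of unity. After blowing up $Z$, we may assume that the ideal $(z,t^{1/N})$ pulls back to $\mathcal O_Z(-D_x)$ for a divisor $D_x$. Then $D_x^2=-N_0/N$, and $D_x$ has intersection number 1 with the strict transform of $W_\tp$. Moreover $-D_x$ is non-negative on $\alpha$-exceptional curves. Put
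\[
V=\sum_{F_p\ \mathrm{periodic}}\Bigl(\theta Z_p-(N\theta-1)\sum_xD_x\Bigr),\qquad P=L_0+V,
\]
where $x$ runs over the fixed points in all $d/N_0$ fibers above $p$. By the choice of $\theta$, the divisor $P$ is non-negative on all vertical curves. Also $P^2=L_0^2+d\sum c_p$.

We claim that $\val_T(V)\le\val_T(E)$ for every essential $T$. By Lemma \ref{val} we need only consider $T$ over a periodic fiber. If $\nu(T)\ge2$, then $\val_T(E)\ge1/2\ge\theta\ge\val_T(V)$. If $\nu(T)=1$, then $\alpha(T)$ is one of the points $x$, and $\val_T(z^N)$ is a positive integer. Hence $\val_T(D_x)=1/N$ and $\val_T(V)=1/N$. On the other hand $(W,W_\tp+\{z=0\})$ is log canonical at $x$, so $\val_T(E)=\ld(T)\ge\val_T(z)\ge1/N$. This proves the claim.

The divisor $E-V=L-P$ is non-positive on the curves contracted by $\beta$, and these curves have a negative definite intersection matrix. By the claim and the negativity lemma, $E-V$ is effective. Since $L$ is nef,
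\[
dK_f^2-P^2=(L+P)(E-V)\ge P(E-V).
\]
Every fiber contributes a non-negative amount to the last product, and a non-periodic one contributes $L_0E_p$.
\end{proof}

The next lemma exploits the fact that $\gamma$ commutes with $K$.

\begin{Lemma}\label{per}
Let $F_p$ be a periodic singular fiber.
\begin{itemize}
\item[\rm(1)] $c_p>w/4$.
\item[\rm(2)] If $N\ge3$, $\varphi\ge1$ and $|K|>\max\{4w,4g+4\}$, then
\[
|K|\le12w,\qquad c_p>w/2,\qquad c_p\ge|K|/18 .
\]
\item[\rm(3)] $c_p\ge|K|/M$.
\end{itemize}
\end{Lemma}

\begin{proof}
(1) We may assume $\varphi\ge1$. Then $\theta=\min\{1/2,\xi/\varphi\}$, where by Riemann--Hurwitz
\[
\xi=\frac{w+\varphi}N=2h_0-2+\varphi+\sum\Bigl(1-\frac1{e_i}\Bigr)>0 .
\]
Here $h_0$ is the genus of $W_\tp/\langle\gamma\rangle$, and the $e_i$ are the periods smaller than $N$. If $\varphi\ge3$, then $\xi/\varphi\ge1/3$. If $\varphi=2$, then $\xi\ge1/2$. If $\varphi=1$, then $\xi\ge1/4$ unless $h_0=0$ and the $e_i$ are $2,3$. That would force $N=6$ and $w=0$. So $\theta\ge1/4$, and \eqref{cp} applies.

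(2) Let $\widehat K\subset\Aut(W_\tp)$ be generated by $K$ and $\gamma$, and put $\hat v=w/|\widehat K|\le v<1/4$. The group $\widehat K$ is not abelian, and $\gamma$ is central in it. By (S2), its signature is $(0;2,2,2,3)$ or of the form $(0;k_1,k_2,k_3)$. In the first case $N=3$ and $\hat v=1/6$.

In the second case, let $x_1,x_2,x_3$ be generators of orders $k_1,k_2,k_3$, with product 1, which generate point stabilizers over the three branch points. Any two of them generate $\widehat K$, so none is central. As $\gamma$ has a fixed point, we may assume $\gamma\in\langle x_3\rangle$. Then $k_3=Nl$ with $l\ge2$. Put $\eta=1-1/k_1-1/k_2$, so that $\hat v=\eta-1/k_3$. Either $\eta\ge1/4$, or $\{k_1,k_2\}=\{2,3\}$ and $\eta=1/6$.

Suppose $\{k_1,k_2\}=\{2,3\}$. Then $\langle\gamma\rangle$ meets $\langle x_1\rangle$ and $\langle x_2\rangle$ trivially, so it acts freely outside its $\varphi=|\widehat K|/k_3$ fixed points. These form one $\widehat K$-orbit, so $\gamma$ has the same rotation angle at all of them. The local monodromies of a cyclic cover have product 1, and hence $N\mid\varphi$. The group $\widehat K/\langle\gamma\rangle$ acts on the quotient curve with signature $(0;2,3,l)$. For $l=2,3$ it therefore has order $6,12$, which gives $\varphi=3,4$ respectively. Since $Nl\ge7$, the case $l=2$ is impossible, and $l=3$ forces $N=4$. Thus $l\ge3$ and $k_3\ge12$.

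In every case we now have $\hat v\ge1/12$, so $|K|\le12w$. If $N=3$, then \eqref{cp} gives $c_p\ge2w/3\ge|K|/18$.

Let $N\ge4$. Then $\gamma$ lies in neither $\langle x_1\rangle$ nor $\langle x_2\rangle$, since two periods of at least 8 would give $\hat v\ge1/4$. Hence $\varphi=|\widehat K|/k_3$ and
\[
\xi/\varphi=(\hat vk_3+1)/N=l\eta\ge1/2 .
\]
So $c_p\ge w(1/2+1/N)$. This suffices if $\hat v\ge1/9$. If $\hat v<1/9$, then $\eta=1/6$ and $k_3<18$. Hence $N\le5$ and $c_p\ge7w/10>|K|/18$.

(3) If $N=2$ or $\varphi=0$, then $c_p=w\ge|K|/M$. Otherwise use (1) when $|K|\le6w$, and (2) when $|K|>6w$; note that $6w\ge4g+4$.
\end{proof}

For a non-periodic fiber, $\delta_p$ is a sum of fractional Dehn twist coefficients and can be small (compare \cite{LW}). We show that $\ell_p$ then makes up for it. The proof is an eigenvalue count in the spirit of the Reid--Tai estimates of Harris and Mumford \cite{HM}.

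\begin{Lemma}\label{dich}
If $r\ge1$ and $F_p$ is singular, then $\ell_p\ge1/4$ or $\delta_p\ge1/2$.
\end{Lemma}

\begin{proof}
Let $B$ be a component of the normalization of $Y_\tp$. Denote its genus by $h_B$, and let $\Sigma_B$ be its set of $n_B$ special points, that is, marked points and preimages of nodes. Call $B$ \emph{rigid} if $(h_B,n_B)=(0,3)$. For non-rigid $B$, the space $U_B=H^0(B,2K_B+\Sigma_B)$ has dimension $3h_B-3+n_B>0$. Extension by zero embeds it in the fiber of $\tV$ at $\tp$. Its elements vanish at all nodes and on all other components.

\emph{Case I: for some non-rigid $B$, no component of $W_\tp$ above $B$ is fixed pointwise by $\gamma$.} The same is then true of each $\gamma^iB$. Let $U$ be the sum of the spaces $U_{\gamma^iB}$. By Lemmas \ref{val} and \ref{sec}, we may take the exponent $a$ in $(0,1]$ for each eigenvector in $U$. Thus $\ell_p\ge\sum a_i$, where the eigenvalues of $\gamma^*$ on $U$ are written $\exp(2\pi\sqrt{-1}\,a_i)$ with $0<a_i\le1$.

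If the orbit of $B$ has length $m\ge2$, the set of eigenvalues is stable under multiplication by $m$-th roots of unity, so some $a_i$ exceeds $1/2$. Otherwise $\gamma$ acts on $B$, with order $N_B$ say, and each $a_i$ is at least $1/N_B$. If $h_B\ge2$, then
\[
\ell_p\ge\frac{3h_B-3}{4h_B+2}\ge\frac3{10}.
\]
If $h_B=1$, the square of a holomorphic 1-form has an eigenvalue of order at most 3, so $\ell_p\ge1/3$. If $h_B=0$, then $n_B\ge4$ and $N_B\le n_B$, so $\ell_p\ge(n_B-3)/n_B\ge1/4$.

\emph{Case II: there is no such $B$.} Periodic fibers fall under Case I, so $Y_\tp$ has a node, say $xy=t^\varepsilon$. Moreover $\gamma$ is the identity on each non-rigid component. On a rigid component, an automorphism that preserves $\Sigma_B$ and fixes one of its points has order at most 2. So a power of $\gamma$ that preserves a branch of a node acts on its tangent line by $\pm1$.

Let $m$ be the length of the orbit of our node. The equation shows that $\gamma^m$ acts on the tensor product of the two cotangent lines by $\exp(2\pi\sqrt{-1}\,m\varepsilon)$. If $\gamma^m$ preserves the branches, this scalar is $\pm1$. If it exchanges them, the scalar is the eigenvalue of $\gamma^{2m}$ on either cotangent line, and is again $\pm1$. Hence $\delta_p\ge m\varepsilon\ge1/2$.
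\end{proof}

One configuration needs a separate argument.

\begin{Lemma}\label{half}
Suppose that the signature is $(0;2,2,2,m)$ and that $j$ has a simple pole at $p$. Then $L_0E_p/d\ge w/2$.
\end{Lemma}

\begin{proof}
Here $m\ge3$ and $Y_\tp=B\cup B'$, where $B$ carries the periods $2,m$ and $B'$ carries $2,2$. So $\gamma$ is the identity on $B$. The node can be written $xy=t^{1/2}$, where $x$ is a coordinate along $B$, $\gamma^*x=x$ and $\gamma^*y=-y$.

Let $e$ be the ramification index of $W_\tp\to Y_\tp$ along the branches of the node. Then $e\ge2$, because no Galois cover of $\PP^1$ has exactly two periods $2$ and $m$. A component $R$ of $W_\tp$ above $B'$ is a Galois cover with periods $2,2,e$. Hence $R\cong\PP^1$, and $R$ contains exactly two nodes, which are exchanged by an element of $K$.

Suppose that $\gamma$ fixes a component above $B$ pointwise. Since it commutes with $K$, it fixes all of them pointwise, and hence all the nodes. On $R$ it fixes two points and commutes with an automorphism exchanging them, so it has order at most 2. But the nodes of $W_\tp$ have equation $x_1y_1=t^{1/(2e)}$, so $\gamma$ has order $2e\ge4$ on $R$. This is a contradiction.

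Thus $\gamma$ fixes no component of $W_\tp$ pointwise. If $\alpha(T)$ is a node, then $0<\val_T(x)<1/2$. By Lemma \ref{val}, no essential $T$ has $\nu(T)=1$ and $\ld(T)=0$.

The bundle $\omega_{Y/\tC}^2(\sum\sigma_i)$ is trivial on $Y_\tp$. So an eigenvector $q$ generating $\tV$ near $\tp$ vanishes on no component of $W_\tp$. It is invariant, because $\gamma|_B=\mathrm{id}$. By Lemma \ref{sec}, $t^{-1}q$ is a section of $2K_f$. Hence $2E\ge Z_p$ along the strict transform of every component of $W_\tp$, and $2L_0E_p\ge L_0Z_p=dw$.
\end{proof}

\section{Bounds of automorphism groups}

\begin{Lemma}\label{r2}
Assume $r\ge2$. If $h\le1$, then $\deg\V\ge s/4$ and $s|K|\le16K_f^2$. If $h\ge2$, then $\deg\V\ge3s/20$ and $s|K|\le20K_f^2$.
\end{Lemma}

\begin{proof}
By \eqref{degV} and \eqref{bdry}, $\deg\V$ is at least a sum of non-negative contributions of the fibers. By Lemma \ref{dich}, we need only estimate the contribution of a fiber with $\delta_p\ge1/2$.

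If $h=0$, then $n\ge5$, and the contribution is at least $\delta_p/2\ge1/4$. If $h=1$, then $n\ge2$, and it is at least $\delta_p'/4+\delta_p''$, in the evident notation. Here $\delta'_p$ is an integer, being the pole order at $p$ of the $j$-invariant of $F/K$. So the contribution is again at least $1/4$. If $h\ge2$, it is at least $3/20$.

Now apply Lemma \ref{slope}, noting that $r\ge3$ when $h\ge2$.
\end{proof}

\begin{Proposition}\label{count}
We have $s|K|\le MK_f^2$.
\end{Proposition}

\begin{proof}
For $r\ge2$ this follows from Lemma \ref{r2}. For $r=0$, all singular fibers are periodic and $L_0^2=0$, so it follows from Lemmas \ref{main} and \ref{per}(3).

Let $r=1$. In Lemma \ref{main}, use \eqref{jmap} to distribute $L_0^2/d$ over the poles of $j$, which correspond to the non-periodic singular fibers. A pole of order $k$ receives $k\kappa|K|$. This exceeds $|K|/24$ unless $k=1$ and the signature is $(0;2,2,2,m)$. In that case Lemma \ref{half} supplies $w/2\ge|K|/12$. Each periodic fiber contributes at least $|K|/24$ by Lemma \ref{per}(3).
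\end{proof}

This proves the inequalities of Theorem \ref{C}. From now until the end of Section 4, $S$ is of general type and $f$ is not locally trivial. The group $G=\Aut(f)$ is finite. Let $H$ be its image in $\Aut(C)$, so that $|G|=|K||H|$. If $s>0$, let $\rho$ be the least order of the stabilizer in $H$ of a critical value of $f$. Then $s\ge|H|/\rho$, and Proposition \ref{count} gives
\begin{equation}\label{rho}
|G|\le M\rho K_f^2 .
\end{equation}

\begin{Proposition}\label{b2}
If $g(C)\ge2$, then $|G|\le\frac{21}4MK_S^2$.
\end{Proposition}

\begin{proof}
Put $v'=(2g(C)-2)/|H|\ge1/42$. Then
\begin{equation}\label{split}
\frac{K_S^2}{|G|}=\frac{K_f^2}{|G|}+2vv'.
\end{equation}
If $s=0$, then $f$ is not isotrivial. So $v\ge1/6$, and \eqref{split} gives $|G|\le126K_S^2$.

If $s>0$, then \eqref{rho} gives $K_S^2/|G|\ge(1/\rho+2v')/M$. For $\rho\le7$ we have $1/\rho+2v'\ge1/7+1/21=4/21$. For $\rho\ge8$, (S1) gives $1/\rho+2v'\ge1/3-1/\rho>4/21$.
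\end{proof}

\begin{Proposition}\label{b1}
If $g(C)=1$, then $s>0$ and $|G|\le6MK_S^2$.
\end{Proposition}

\begin{proof}
If $s$ were 0, the topological Euler number of $S$ would vanish, which is impossible in general type. Point stabilizers on an elliptic curve have order at most 6, and $K_f^2=K_S^2$. Apply \eqref{rho}.
\end{proof}

\begin{Proposition}\label{b0}
If $g(C)=0$, then $\rho\le5$ and $|G|\le5M(K_S^2+8g-8)$. If $H$ is cyclic or dihedral, then $\rho\le2$.
\end{Proposition}

\begin{proof}
We have $s\ge3$. For non-isotrivial $f$ this is proved in \cite{B}. An isotrivial $f$ with $s\le2$ becomes birationally trivial after a cyclic base change $\PP^1\to\PP^1$, so $S$ would be uniruled.

A cyclic or dihedral group acting on $\PP^1$ has at most two points whose stabilizer has order greater than 2. The other finite subgroups of $\Aut(\PP^1)$ are the polyhedral groups of orders $12$, $24$ and $60$, whose stabilizers have order at most 5. Apply \eqref{rho}.
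\end{proof}

\begin{Remark}
Let $f$ be of Hurwitz type. Then $f$ is isotrivial and $K=\Aut(W_\tp)$, so $\gamma$ acts as a central element of $K$. The non-trivial point stabilizers have prime order and are not central. Hence the center of $K$ acts freely. It follows that each singular fiber is $N$ times a smooth curve, that $E_p=(1-1/N)Z_p$, and that $K_f^2=2w\sum(1-1/N)$.

So the constants $126$, $144$, $120$ and $288$ of Theorem \ref{A} apply in each genus in which no Hurwitz group has non-trivial center. The proofs above also give the cases of equality in the first three bounds of that theorem. Equality holds exactly when $f$ is of Hurwitz type, its singular fibers are double smooth curves, $H$ has signature $(0;2,3,k)$ with $k=7,6,5$ respectively, and the critical values form the orbit of period $k$.
\end{Remark}

\section{Non-isotrivial fibrations}

\begin{Proposition}\label{var}
Suppose that $f$ is not isotrivial. Then $|G|\le\frac{216}5K_f^2$ if $g(C)\le1$, and $|G|\le\frac{1512}{47}K_S^2$ if $g(C)\ge2$.
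\end{Proposition}

\begin{proof}
First let $r=1$. The function $j$ is non-constant, and it is $H$-invariant because $K$ is normal in $G$. So $\deg j\ge|H|$. Lemma \ref{main} and \eqref{jmap} give $K_f^2\ge\frac5{216}|G|$. If $g(C)\ge2$, then by \eqref{split}
\[
\frac{K_S^2}{|G|}\ge\frac5{216}+\frac1{126}=\frac{47}{1512}.
\]
From now on let $r\ge2$.

\emph{Case I: $g(C)\ge2$.} If $v\ge2/3$, then $2vv'\ge48/1512$. Otherwise the signature is $(0;2,2,2,2,2)$ and $v=1/2$. The moduli space of 5-pointed smooth rational curves is affine, so $s>0$. Lemma \ref{r2} and \eqref{split} give $K_S^2/|G|\ge1/(16\rho)+v'$. This is at least $1/112+1/42$ if $\rho\le7$, and at least $1/24$ if $\rho\ge8$. Both numbers exceed $47/1512$.

\emph{Case II: $g(C)=1$.} The translations in $H$ form a subgroup $H_0$ of index at most 6. The bundle $\V$ is $H$-linearized, so it descends to $C/H_0$, and its degree is divisible by $|H_0|$. That degree is positive by Lemma \ref{r2}. Lemma \ref{slope} now gives $K_f^2\ge|K||H_0|/4\ge|G|/24$.

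\emph{Case III: $g(C)=0$.} If $H$ is cyclic or dihedral, then $s\ge|H|/2$, and Lemma \ref{r2} gives $|G|\le40K_f^2$. Otherwise $|G|\le60|K|\le120w$ by (S3), and it suffices to show that $K_f^2>3w$.

Write $K_S=D+E_1+\dots+E_k$, where $D$ is the pull-back of the canonical divisor of the minimal model and the $E_i$ are the total transforms of the exceptional curves. Each $E_i$ contains a $(-1)$-curve, which is not in a fiber. Hence $w=K_SF\ge k$, and $K_f^2=D^2-k+4w>3w$.
\end{proof}

We can now prove the last bound of Theorem \ref{A}, for which $f$ may again be isotrivial.

\begin{Corollary}
If $g(C)=0$ and $K_S^2\ge2g-2$, then $|G|\le12MK_S^2$.
\end{Corollary}

\begin{proof}
We have $K_f^2=K_S^2+4w\le5K_S^2$. If $f$ is not isotrivial, Proposition \ref{var} gives $|G|\le216K_S^2$. If $\rho\le2$, then \eqref{rho} gives $|G|\le10MK_S^2$. If $|H|\le12$, then $|G|\le12Mw\le12MK_S^2$.

So we may assume that $f$ is isotrivial, that $\rho\ge3$, and that $H$ is octahedral or icosahedral. Then $s\ge6$ or $s\ge12$ respectively, and $K_f^2\ge\sum c_p$ by Lemma \ref{main}.

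If $|K|>12w$, Lemma \ref{per}(2) shows that every $c_p$ equals $w$. Thus $K_S^2\ge(s-4)w\ge|H|w/12$, and $|G|\le Mw|H|\le12MK_S^2$.

Let $|K|\le12w$. If $|H|=24$ or $|K|\le4w$, then $|G|\le288w\le288K_S^2$. There remains the case $|H|=60$ and $4w<|K|\le12w$.

If $|K|>4g+4$, then $c_p>w/2$ and $c_p\ge|K|/18$ for all singular fibers, by Lemma \ref{per}(2) or because $c_p=w$. The first inequality gives $K_f^2>6w$, that is, $K_f^2<3K_S^2$. The second gives $|G|\le90K_f^2$. Hence $|G|<270K_S^2$.

If $|K|\le4g+4$, then $g=2$ and $|G|\le720$. The singular fibers come in orbits of length 12 or 20, so the Euler number of $S$ is divisible by 4. By Noether's formula so is $K_S^2$, and $|G|\le180K_S^2$.
\end{proof}

\section{Examples}

\begin{Example}\label{E1}
\emph{Equality in Theorems \ref{A} and \ref{C}.}

We adapt the examples of \cite[\S5]{C1}, replacing the hyperelliptic involution by a central involution of a Hurwitz group. Lucchini, Tamburini and Wilson \cite{LTW} proved that $\mathrm{SL}_k(q)$ is a Hurwitz group for all $k\ge287$ and all prime powers $q$. Taking $k$ even and $q$ odd, we get curves $F$ of infinitely many genera $g$ with $|\Aut(F)|=42w$ and with a central involution $\iota$. As noted in Section 3, $\iota$ has no fixed points.

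Let $C'\to C$ be a double cover with $s>0$ branch points, involution $\iota'$ and $g(C')\ge2$. Let $H$ be a finite subgroup of $\Aut(C)$ all of whose elements lift, and let $H'$ be the group of lifts. The free quotient
\[
S=(F\times C')/\langle(\iota,\iota')\rangle
\]
is minimal of general type. The fibration $f:S\to C$ has $s$ double fibers, and
\[
K_S^2=w\,(4g(C)-4+s),\qquad K_f^2=sw .
\]
The group $(\Aut(F)\times H')/\langle(\iota,\iota')\rangle$, of order $42w|H|$, embeds in $\Aut(f)$. Equality holds in Theorem \ref{C}. We make four choices of $C'\to C$.

(a) Let $C$ be a Hurwitz curve and $H=\Aut(C)$. Take the double cover of $C/H=\PP^1$ branched at the points of periods 2 and 7, and let $C'$ be its normalized pull-back to $C$. Then $s=12(g(C)-1)$ and $K_S^2=16w(g(C)-1)$. So $42w|H|=220.5K_S^2$.

(b) Let $Q(x,y)$ be the quartic form vanishing at the vertices of a regular tetrahedron. Let $C'$ be the plane curve $z^4=Q(x,y)$, and let $\iota'$ be $z\mapsto-z$. The tetrahedral group lifts to a group $H'$ of order 48. Then $g(C)=1$, $s=4$ and $|H|=24$. So $42w|H|=252K_S^2$.

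(c) Let $C=\PP^1$, let the branch points be the vertices of an icosahedron, and let $|H|=60$. Then $K_f^2=12w$ and $42w|H|=210(K_S^2+8g-8)$.

(d) Do the same with an octahedron and $|H|=24$. Then $K_S^2=2w$ and $42w|H|=504K_S^2$.

Now take for $F$ the curve of genus 2 with 48 automorphisms, take for $\iota$ its hyperelliptic involution, and resolve the ordinary double points of the quotient. The same formulas hold with 24 in place of 42. These are Chen's examples, and they attain the constants $24$, $126$, $144$, $120$ and $288$.
\end{Example}

\begin{Example}\label{E2}
\emph{Non-isotrivial fibrations with $g(C)=1$ and $|\Aut(f)|=\frac{216}5K_S^2$.}

Let $X$ be the del Pezzo surface of degree 5, and let $\Lambda\sim-2K_X$ be the union of its ten lines. Let $S\to X$ be the branched cover with group $H_1(X\setminus\Lambda,\ZZ/3)\cong(\ZZ/3)^5$. This is the smooth Hirzebruch--Kummer surface of exponent 3 attached to the complete quadrangle (see \cite{BC}). Its canonical class is the pull-back of $K_X+\frac23\Lambda\equiv-\frac13K_X$. So $K_S$ is ample and $K_S^2=3^5\cdot5/9=135$.

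A conic bundle $X\to\PP^1$ induces, by Stein factorization, a fibration $f$ of $S$ over the Fermat cubic $C$. Its general fiber has genus 10 and is a $(\ZZ/3)^3$-cover of $\PP^1$ branched at four points with varying cross ratio. So $f$ is not isotrivial. The conic bundle is preserved by $\mathfrak S_4\subset\mathfrak S_5=\Aut(X)$, and every automorphism of $X$ lifts to $S$. Hence
\[
|\Aut(f)|\ge3^5\cdot24=5832=\tfrac{216}5K_S^2,
\]
and equality holds by Proposition \ref{var}. Pulling $f$ back by multiplication by $m$ on $C$ multiplies both sides by $m^2$.
\end{Example}

\begin{Example}\label{E3}
\emph{Fibrations over $\PP^1$ with $K_S^2=8$ and $|\Aut(f)|$ unbounded.}

Let $m$ be an odd prime, and let $B\to\PP^1$ be a cyclic cover of degree $m$ with $k$ branch points. Then $w_B=2g(B)-2=k(m-1)-2m$. Choose $k$ so that $w_B>2$ and $w_B\equiv2\pmod{m^2}$, and put $a=(w_B^2-4)/m^2$.

A general pencil of bidegree $(1,a)$ on $\PP^1\times\PP^1$ pulls back to a pencil on $B\times B$ with $2am^2$ simple base points. Blowing them up gives a surface $S$ of general type with a fibration $f:S\to\PP^1$. The only rational curves on $S$ are the exceptional curves, which are sections, so $f$ is relatively minimal. We have $K_S^2=2w_B^2-2am^2=8$, while $\Aut(f)$ contains $(\ZZ/m)^2$.
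\end{Example}

\end{document}
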